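# Operator-Valued Information Spectrum and Majorization in Quantum Thermodynamics

Claude

*Autonomous unpublished manuscript*

## Preface

Information spectrum gives one necessary condition and a different sufficient condition for asymptotic state conversion by Gibbs-preserving maps. The two conditions meet for ergodic states, where the Kullback-Leibler (KL) divergence rate is a complete thermodynamic potential.

The purpose of this paper is to close the gap in general. We introduce an operator-valued information spectrum and prove that it determines the optimal fidelity of every state conversion, up to a work cost that is logarithmic in the accuracy and independent of the dimension. This gives a necessary and sufficient condition for arbitrary sequences of quantum states. For translation-invariant states, we remove the assumption of ergodicity and obtain the optimal work and error in closed form.

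## 1 Introduction

Thermodynamic convertibility is a relation between two pairs $(\rho,\sigma)$ and $(\rho',\sigma')$, where $\sigma$ and $\sigma'$ are Gibbs states. In the classical case it is decided by the distribution of the likelihood ratio, or equivalently by the Lorenz curve [3,4]. The Lorenz curve also suffices for qubits [5], but not in higher dimensions [6].

Sagawa's book [1] treats the general quantum case through the upper and lower spectral divergence rates $\overline S$ and $\underline S$. For the optimal work rate $w_*$, it gives

$$\max\{\overline S{}'-\overline S,\ \underline S'-\underline S\}\ \le\ w_*\ \le\ \overline S{}'-\underline S, \tag{1.1}$$

where primes refer to the target. Its central result, obtained in Ref. [2], is that both rates equal the KL divergence rate for ergodic states of local translation-invariant Hamiltonians. Without ergodicity, the bounds (1.1) differ in general.

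Several other results bear on this gap. Exact convertibility can be expressed by infinite families of monotones, each involving an optimization over channels [7]. The sufficient conditions of Ref. [8] compare a min divergence with a max divergence, as in (1.1). Ref. [9] uses the whole Lorenz curve to find finite-size corrections for i.i.d. states with a commuting target. Stein exponents are known for stationary states at vanishing error [10], and for finite mixtures of i.i.d. states at fixed error [11]. We are not aware of a spectral criterion that is both necessary and sufficient for general noncommuting pairs.

Our idea is to measure a likelihood-ratio operator and to retain the conditional states of a purifying system, in addition to the outcome probabilities. We obtain the following results.

- These data determine the optimal conversion fidelity, with dimension-independent corrections (Theorem 2.1). The scalar spectrum suffices when the initial state is pure or the target pair commutes (Corollary 2.1).
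- They give an exact formula for $w_*$ for arbitrary sequences (Theorem 3.1).
- The operator-valued data are needed. Asymptotic conversion between sequences with the same scalar spectrum contains the comparison of arbitrary finite families of quantum states (Theorem 3.2).
- For all translation-invariant states, the optimal work and error are explicit functions of the distribution of free energy over ergodic components (Theorem 3.3).

Some of our tools are known. The likelihood-ratio operator is a symmetric logarithmic derivative [12], and the associated Bures product was used for smooth divergences in Ref. [13]. Lemma 2.2 is the interpolation theorem for nest algebras [14], which we reprove for completeness. Lemma 2.1 plays a role similar to the Datta-Renner lemma [15], and our use of the minimax theorem follows Ref. [16]. All our results concern Gibbs-preserving maps, and we make no claim about thermal operations.

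Section 2 treats the single-shot case and Section 3 the asymptotic limit. The Appendix relates our spectrum to hypothesis testing.

Finally, we fix the notation. Hilbert spaces are finite-dimensional, and $\sigma,\sigma'$ are positive-definite states. We write $\{A>\lambda\}$ for a spectral projector, $A_+$ for the positive part, $D$ for the trace distance, and $F(A,B):=\|A^{1/2}B^{1/2}\|_1$ for the fidelity of positive operators. On operators, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Hilbert-Schmidt inner product and norm.

## 2 Operator-valued spectrum and approximate majorization

We formulate state conversion in Section 2.1 and introduce the spectrum in Section 2.2. The main theorem is stated in Section 2.3 and proved in Section 2.4.

### 2.1 Work-assisted state conversion

Let $(\rho,\sigma)$ act on $\mathcal H$ and $(\rho',\sigma')$ on $\mathcal H'$.

**Definition 2.1 (Optimal error and fidelity).** A completely positive, trace-nonincreasing map $\mathcal E$ is *$w$-admissible* if $\mathcal E(\sigma)\le e^w\sigma'$. Optimizing over such maps, we define

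$$\varepsilon_*(w):=\min_{\mathcal E}\mathrm{tr}\,(\rho'-\mathcal E(\rho))_+,\qquad F_*(w):=\max_{\mathcal E}F(\mathcal E(\rho),\rho').$$

The Fuchs-van de Graaf inequalities give $1-F_*\le\varepsilon_*\le\sqrt{1-F_*^2}$.

This is the trace-nonincreasing formulation of Ref. [17]. It is equivalent to the approximate process of Ref. [1, Sec. 8.6] with work $W$, where $w=\beta(W-\Delta F)$ and $\Delta F$ is the change in equilibrium free energy. In one direction, compress the Gibbs-preserving map to the prescribed initial and final states of the clock and the work storage. In the other direction, embed $\mathcal E$ between these two blocks, so that $\mathcal E(\gamma)\le\gamma$ for the total Gibbs state $\gamma$. If $\mathcal E$ is not trace-preserving, add the map

$$X\mapsto \mathrm{tr}[X-\mathcal E(X)]\,\frac{\gamma-\mathcal E(\gamma)}{\mathrm{tr}[\gamma-\mathcal E(\gamma)]}.$$

Neither step increases the error. The same completion shows that $\varepsilon_*(0)\le\varepsilon$ is $\varepsilon$-approximate d-majorization.

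### 2.2 Likelihood-ratio operator

Let $Y$ be the solution of $\sigma Y+Y\sigma=2\rho$, that is,

$$Y=2\int_0^\infty e^{-s\sigma}\rho\,e^{-s\sigma}\,ds\ \ge0. \tag{2.1}$$

For commuting states, $Y=\rho\sigma^{-1}$. In general, the spectral decomposition $Y=\sum_y y\,\Pi_y$ satisfies

$$p_y:=\mathrm{tr}[\rho\Pi_y]=y\,\mathrm{tr}[\sigma\Pi_y],\qquad \mathrm{tr}[\sigma Y]=1. \tag{2.2}$$

Choose any operator $\psi:R\to\mathcal H$ with $\psi\psi^\dagger=\rho$, for example $\psi=\rho^{1/2}$. It represents a purification of $\rho$ with reference system $R$. The results below hold for every such choice.

**Definition 2.2 (Operator-valued information spectrum).** For $\lambda\in\mathbb R$,

$$M_y:=\psi^\dagger\Pi_y\psi,\qquad G(\lambda):=\psi^\dagger\{Y>\lambda\}\psi=\sum_{y>\lambda}M_y,\qquad g(\lambda):=\mathrm{tr}\,G(\lambda).$$

Up to a transpose, $M_y$ is the unnormalized state of $R$ given the outcome $y$. The scalar function $g$ is equivalent to the usual information spectrum (Lemma A.1). Primed symbols are defined in the same way for the target.

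### 2.3 Conditions for state conversion

We compare two spectra by channels $\Lambda$ from $R'$ to $R$. This direction is opposite to that of the state conversion.

**Definition 2.3 (Spectral deficiency and spectral fidelity).** Let

$$\delta(w):=\min_{\Lambda,\ Z\ge0}\big\{\mathrm{tr}\,Z:\ \Lambda(G'(e^w\lambda))\le G(\lambda)+Z\ \text{ for all }\lambda\in\mathbb R\big\},$$

$$\Phi(w):=\max_{\Lambda,\ N_y\ge0}\Big\{\sum_yF(N_y,\Lambda(M'_y)):\ \sum_{y>e^w\lambda}N_y\le G(\lambda)\ \text{ for all }\lambda\in\mathbb R\Big\},$$

where $y$ runs over the eigenvalues of $Y'$.

Both quantities depend on the two pairs only through their operator-valued spectra.

**Theorem 2.1 (Conditions for approximate state conversion).** For all pairs $(\rho,\sigma)$ and $(\rho',\sigma')$, all $w\in\mathbb R$, and all $L\ge0$:

**(a) Necessary condition:** $F_*(w)\le\Phi(w+L)+2e^{-L/8}$.

**(b) Sufficient condition:** $F_*(w+L)\ge\Phi(w)-\tfrac14e^{-L/2}$.

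**(c) Small errors:** $1-\Phi(w)\le\sqrt{\delta(w)}$ and $\delta(w)\le5\sqrt{1-\Phi(w)}$.

Thus $F_*$ and $\Phi$ agree to accuracy $\eta$ after a shift of the work by $O(\ln(1/\eta))$, at every error level and in every dimension. We have not optimized the constants.

We next ask how much the scalar spectrum determines. Define

$$\delta_0(w):=\sup_\lambda\,[\,g'(e^w\lambda)-g(\lambda)\,].$$

We use the following standard fact. Any two real random variables have a coupling with

$$\Pr(X'>X)\le\sup_t\,[\Pr(X'>t)-\Pr(X>t)]. \tag{2.3}$$

It is obtained by evaluating their quantile functions at a uniform $u\in(0,1)$ and at $u-\Delta$ mod 1, respectively, where $\Delta$ is the right-hand side.

**Corollary 2.1 (Scalar conditions).**

**(a)** $\delta(w)\ge\delta_0(w)$.

**(b)** Equality holds if $\rho$ is pure (with $R=\mathbb C$), or if $[\rho',\sigma']=0$ (with $\psi'=\rho'^{1/2}$).

**(c)** In general, $\Phi(w)^2\ge\frac12-\delta_0(w)$.

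**Proof.** (a) Take the trace in the definition of $\delta$.

(b) If $R=\mathbb C$, then $\Lambda$ is the trace and $Z$ is a number. If $[\rho',\sigma']=0$, then $M'_y=\rho'\Pi'_y$. By (2.3), there is a coupling $\pi(x,y)$ of $p_x$ and $p'_y$ with $\Pr(y>e^wx)\le\delta_0(w)$. Let $\Lambda$ measure $y$ and prepare $\sum_x\pi(x|y)M_x/p_x$. Then $Z:=\sum_{y>e^wx}\pi(x,y)M_x/p_x$ is feasible and has trace at most $\delta_0(w)$.

(c) Put $q_x:=1-g'(e^wx)$ and $q:=\sum_xp_xq_x$. Then $q\ge\sum_xp_x(1-g(x))-\delta_0(w)\ge\frac12-\delta_0(w)$. We may assume $q>0$. Choose

$$\Lambda(X):=\frac{\mathrm{tr}X}{q}\sum_xq_xM_x,\qquad N_y:=\sum_{x:\ y\le e^wx}\frac{p'_y}{q_x}M_x,$$

omitting terms with $q_x=0$. These are feasible for $\Phi(w)$. Superadditivity of the fidelity gives $\Phi(w)\ge\sum_{y\le e^wx}p_xp'_y/\sqrt q=\sqrt q$. □

Dominance of the scalar spectrum therefore guarantees squared fidelity $1/2$, up to the corrections of Theorem 2.1. Section 3.2 shows that this constant is optimal.

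### 2.4 Proofs

The first lemma shows that a weak filter brings any positive operator with small expectation in $\sigma$ below $Y$.

**Lemma 2.1 (Filtering).** For any $B\ge0$ and $c>0$, there exists $0\le U\le I$ such that

$$UBU\le cY,\qquad \mathrm{tr}[\rho(I-U)^2]\le\frac{\mathrm{tr}[\sigma B]}{16c}.$$

**Proof.** For $\eta>0$, put $Y_\eta:=Y+\eta I$. Let $X\ge0$ solve $Y_\eta X+XY_\eta=B/(2c)$, as in (2.1), and set $U:=(I+X)^{-1}$. We have

$$(I+X)Y_\eta(I+X)-B/c=(I-X)Y_\eta(I-X)\ge0,$$

and hence $UBU\le cY_\eta$. Since $\sigma Y_\eta+Y_\eta\sigma=2(\rho+\eta\sigma)$,

$$\mathrm{tr}[\rho X]\le\tfrac12\,\mathrm{tr}[\sigma(Y_\eta X+XY_\eta)]=\frac{\mathrm{tr}[\sigma B]}{4c}.$$

Also, $(I-U)^2=X^2(I+X)^{-2}\le X/4$. Any limit point of $U$ as $\eta\to0$ satisfies the claim. □

**Lemma 2.2 (Interpolation; cf. [14]).** Let $A\ge0$ act on $\mathcal K$ and $A'\ge0$ on $\mathcal K'$. Suppose that $\psi:R\to\mathcal K$ and $\chi:R\to\mathcal K'$ satisfy

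$$\chi^\dagger\{A'>\lambda\}\chi\le\psi^\dagger\{A>\lambda\}\psi\quad\text{for all }\lambda\in\mathbb R.$$

Then there exists $V$ with $V\psi=\chi$ and $V^\dagger\{A'>\lambda\}V\le\{A>\lambda\}$ for all $\lambda\in\mathbb R$. In particular, $V$ is a contraction and $V^\dagger A'V\le A$.

**Proof.** We may assume $\chi^\dagger\chi=\psi^\dagger\psi$. Otherwise, replace $\chi$ by $\chi\oplus(\psi^\dagger\psi-\chi^\dagger\chi)^{1/2}$ and $A'$ by $A'\oplus0$, and discard the added summand at the end.

As $\lambda$ increases, the pair $(\{A>\lambda\},\{A'>\lambda\})$ takes finitely many values $(Q_k,Q'_k)$, from $(Q_0,Q'_0)=(I,I)$ to $(Q_m,Q'_m)=(0,0)$. For $\eta>0$, maximize $2\,\mathrm{Re}\langle\chi,V\psi\rangle$ subject to

$$V^\dagger Q'_kV\le Q_k+\eta I\qquad(0\le k<m).$$

This problem is convex and $V=0$ is strictly feasible. The maximum therefore equals the infimum of the Lagrange dual function over multipliers $\Omega_k>0$.

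Put $W_j:=\psi^\dagger(\Omega_0+\dots+\Omega_j)^{-1}\psi$ and $X_j:=\chi^\dagger Q'_j\chi$. Completing the square in each block $(Q'_j-Q'_{j+1})V$, we find that the dual function is $\sum_k\mathrm{tr}[\Omega_k(Q_k+\eta I)]$ plus

$$\sum_{j=0}^{m-1}\mathrm{tr}[(X_j-X_{j+1})W_j]=\mathrm{tr}[X_0W_0]-\sum_{j=1}^{m-1}\mathrm{tr}[X_j(W_{j-1}-W_j)].$$

Since $W_{j-1}\ge W_j$, this does not increase when every $X_j$ is replaced by $\psi^\dagger Q_j\psi$. The result is the dual function of the same problem with $(\chi,Q'_k)$ replaced by $(\psi,Q_k)$. There $V=I$ is feasible, so that function is at least $2\|\psi\|^2$.

Letting $\eta\to0$, we obtain $V$ with $V^\dagger Q'_kV\le Q_k$ and $\mathrm{Re}\langle\chi,V\psi\rangle\ge\|\psi\|^2=\|\chi\|^2$. Since $V$ is a contraction, $V\psi=\chi$. Integration over $\lambda>0$ gives $V^\dagger A'V\le A$. □

We now rewrite $F_*$ and $\Phi$ in terms of purifications. Let $E$ be an auxiliary space, which may be enlarged freely. Operators on $\mathcal H'$ are extended by the identity on $E$.

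We call $\varphi:R\to\mathcal H'\otimes E$ a *purification* if $\mathrm{tr}_E[\varphi\varphi^\dagger]=\rho'$. These are exactly the operators $\varphi=\sum_e\psi'C_e\otimes|e\rangle$ with $\sum_eC_eC_e^\dagger=I_{R'}$. Indeed, apply the pseudo-inverse of $\psi'$ to the components of $\varphi$, and add operators $C_e$ with range in $\ker\psi'$ if necessary. Purifications thus correspond to channels $\Lambda(X)=\sum_eC_e^\dagger XC_e$, with

$$\varphi^\dagger T\varphi=\Lambda(\psi'^\dagger T\psi')\quad\text{for all operators }T\text{ on }\mathcal H'. \tag{2.4}$$

We call $\chi:R\to\mathcal H'\otimes E$ *$w$-dominated* if $\chi^\dagger\{Y'>e^w\lambda\}\chi\le G(\lambda)$ for all $\lambda$. Such a $\chi$ has $\|\chi\|\le1$. By Uhlmann's theorem,

$$F_*(w)=\max\{\mathrm{Re}\langle\varphi,V\psi\rangle:\ V^\dagger V\le I,\ \mathrm{tr}_E[V\sigma V^\dagger]\le e^w\sigma'\}, \tag{2.5}$$

$$\Phi(w)=\max\{\mathrm{Re}\langle\varphi,\chi\rangle:\ \chi\text{ is }w\text{-dominated}\}, \tag{2.6}$$

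where both maxima also run over purifications $\varphi$. For (2.6), the theorem is applied in each eigenspace of $Y'$, with $N_y=\chi^\dagger\Pi'_y\chi$.

**Lemma 2.3.** Let $\xi:R\to\mathcal H'\otimes E$ and $Z\ge0$ satisfy $\xi^\dagger\{Y'>e^w\lambda\}\xi\le G(\lambda)+Z$ for all $\lambda$. Then there is a $w$-dominated $\chi$ with $\|\xi-\chi\|^2\le\mathrm{tr}\,Z$.

**Proof.** Put $A':=e^{-w}Y'$ and $A:=Y\oplus\|A'\|_\infty I_R$. Then $\psi\oplus Z^{1/2}$ and $\xi$ satisfy the assumption of Lemma 2.2, because $\{A'>\lambda\}=0$ for $\lambda\ge\|A'\|_\infty$. With the resulting $V$, the operator $\chi:=V(\psi\oplus0)$ is $w$-dominated, and $\xi-\chi=V(0\oplus Z^{1/2})$. □

**Proof of Theorem 2.1.**

(a) Let $V,\varphi$ be optimal in (2.5). The operator $B:=V^\dagger Y'V$ satisfies $\mathrm{tr}[\sigma B]\le e^w\mathrm{tr}[\sigma'Y']=e^w$. Apply Lemma 2.1 with $c=e^{w+L/2}$, and put $\tilde V:=VU$ and $\xi:=\tilde V\psi$. Then

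$$\tilde V^\dagger Y'\tilde V\le e^{w+L/2}Y,\qquad\|\xi-V\psi\|\le\tfrac14e^{-L/4}.$$

Let $Q:=\{Y'>e^{w+L}\lambda\}$, $\Pi:=\{Y>\lambda\}$, and $\kappa:=e^{-L/4}$. For $\lambda>0$, the inequalities $Q\le Y'/(e^{w+L}\lambda)$ and $Y(I-\Pi)\le\lambda I$ give

$$\|Q\tilde V(I-\Pi)\|_\infty\le\kappa.$$

This extends to $\lambda=0$ by right-continuity and is trivial for $\lambda<0$. Hence $\|Q\xi v\|\le\|\Pi\psi v\|+\kappa\|\psi v\|$ for all $v\in R$. Squaring gives

$$\xi^\dagger Q\xi\le G(\lambda)+3\kappa\,\psi^\dagger\psi.$$

By Lemma 2.3, some $(w+L)$-dominated $\chi$ lies within $\sqrt{3\kappa}$ of $\xi$. From (2.6),

$$\Phi(w+L)\ge F_*(w)-\tfrac14e^{-L/4}-\sqrt3\,e^{-L/8}\ge F_*(w)-2e^{-L/8}.$$

(b) Let $\varphi,\chi$ be optimal in (2.6). Lemma 2.2 gives a contraction $V_0$ with $V_0\psi=\chi$ and $V_0^\dagger Y'V_0\le e^wY$. Let $\mathcal C$ be the compact convex set of contractions $V:\mathcal H\to\mathcal H'\otimes E$ with

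$$\mathrm{Re}\langle\varphi,V\psi\rangle\ge\Phi(w)-\tfrac14e^{-L/2}.$$

Fix $B\ge0$ on $\mathcal H'$ with $\mathrm{tr}[\sigma'B]=1$. Apply Lemma 2.1 to the *target* pair with $c=e^L$, and put $V:=UV_0$. Since $\|(I-U)\varphi\|\le\frac14e^{-L/2}$, we have $V\in\mathcal C$. Moreover,

$$\mathrm{tr}[BV\sigma V^\dagger]\le e^L\,\mathrm{tr}[\sigma V_0^\dagger Y'V_0]\le e^{w+L}\,\mathrm{tr}[\sigma Y]=e^{w+L}.$$

The function $\mathrm{tr}[BV\sigma V^\dagger]$ is convex in $V$ and linear in $B$, and $B$ ranges over a compact convex set. By the minimax theorem, a single $V\in\mathcal C$ satisfies $\mathrm{tr}[BV\sigma V^\dagger]\le e^{w+L}$ for all these $B$. This means $\mathrm{tr}_E[V\sigma V^\dagger]\le e^{w+L}\sigma'$, and (2.5) proves the claim.

(c) Let $\Lambda,Z$ be optimal for $\delta(w)$, and let $\varphi$ correspond to $\Lambda$ through (2.4). Lemma 2.3 with $\xi=\varphi$ gives $\Phi(w)\ge1-\sqrt{\delta(w)}$.

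Conversely, let $\varphi,\chi$ be optimal in (2.6). Put $s:=\sqrt{2(1-\Phi(w))}\le\sqrt2$ and $r:=\varphi-\chi$, so that $\|r\|\le s$. If $s=0$, then $\delta(w)=0$. Otherwise, for $Q=\{Y'>e^w\lambda\}$,

$$\varphi^\dagger Q\varphi\le(1+s)\chi^\dagger Q\chi+(1+s^{-1})r^\dagger r\le G(\lambda)+Z,$$

where $Z:=s\,\psi^\dagger\psi+(1+s^{-1})r^\dagger r$. By (2.4), $\delta(w)\le\mathrm{tr}\,Z\le2s+s^2\le5\sqrt{1-\Phi(w)}$. □

**Remark 2.1.** The proofs of Theorem 2.1 and Lemma A.1 use only two properties of $Y$: Lemma 2.1 and $\mathrm{tr}[\sigma Y]=1$. We may therefore replace $Y$ by any $A\ge Y$ with $\mathrm{tr}[\sigma A]\le e^s$, and likewise $Y'$, at the cost of a further shift $s$ in the work and in $\ln\lambda$. For example, suppose that $\rho$ is supported on a projector $\Pi$ commuting with $\sigma$. Then (2.1) gives $Y\le A:=\Pi\sigma^{-1}$, with $s=\ln\mathrm{tr}\,\Pi$.

## 3 Asymptotic majorization

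We now consider sequences $(\rho_n,\sigma_n)$ and $(\rho'_n,\sigma'_n)$, and attach a subscript $n$ to the quantities of Section 2. As in Ref. [1, Sec. 8.7], conversion is *possible at work rate $w$* if $\varepsilon_{*,n}(w_n)\to0$ for some sequence with $w_n/n\to w$.

### 3.1 Necessary and sufficient condition

**Theorem 3.1 (Asymptotic state conversion).** For arbitrary sequences and $w\in\mathbb R$, the following are equivalent.

1. Conversion is possible at work rate $w$.
2. There exist $w_n$ with $w_n/n\to w$, channels $\Lambda_n$, and $Z_n\ge0$ with $\mathrm{tr}\,Z_n\to0$, such that
$$\Lambda_n\big(G'_n(e^{w_n}\lambda)\big)\le G_n(\lambda)+Z_n\quad\text{for all }\lambda\in\mathbb R.$$
3. $w\ge w_*$, where
$$w_*:=\lim_{\eta\to+0}\limsup_{n\to\infty}\frac1n\inf\{v:\ \delta_n(v)\le\eta\}.$$

**Proof.** Let $L_n\to\infty$. By Theorem 2.1, $\varepsilon_{*,n}(w_n)\to0$ implies $\delta_n(w_n+L_n)\to0$, and $\delta_n(w_n)\to0$ implies $\varepsilon_{*,n}(w_n+L_n)\to0$. Taking $L_n=\sqrt n$ proves (1) ⇔ (2).

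The implication (2) ⇒ (3) is immediate. Conversely, $\delta_n$ is nonincreasing. Thus $w\ge w_*$ implies, for each integer $k\ge1$, that $\delta_n(n(w+1/k))\le1/k$ for large $n$. Letting $k$ grow slowly with $n$ gives (2). □

Since $L_n$ may diverge arbitrarily slowly, the criterion also resolves subextensive work.

Both bounds in (1.1) are special cases. By Lemma A.1, the rates $\overline S$ and $\underline S$ are the limit superior and limit inferior in probability of $n^{-1}\ln Y_n$. The lower bound then follows by taking the trace in (2). The upper bound comes from the constant channel $\Lambda(X)=(\mathrm{tr}X)\psi^\dagger\psi$, which gives $\delta(w)\le g'(e^w\lambda_0)+1-g(\lambda_0)$ for every $\lambda_0$.

### 3.2 Insufficiency of the scalar spectrum

Condition (2) contains an optimization over channels. We next show that this reflects the structure of the problem itself.

Fix $0<a_1<\dots<a_k$ and positive operators $M_1,\dots,M_k$ on a space $R$, with $\sum_j\mathrm{tr}\,M_j=1$. On $(\mathbb C^k\otimes R)\oplus\mathbb C$, define

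$$\psi:=\sum_j|j\rangle\otimes M_j^{1/2},\qquad\rho_n:=\psi\psi^\dagger,\qquad\sigma_n:=\Big(\sum_je^{-na_j}|j\rangle\langle j|\otimes I_R\Big)\oplus c_n.$$

Here $c_n$ normalizes $\sigma_n$ and is positive for large $n$. Define $(\rho'_n,\sigma'_n)$ in the same way from operators $M'_j$ on $R'$, with the same $a_j$ and with $\mathrm{tr}\,M'_j=\mathrm{tr}\,M_j$.

**Theorem 3.2 (Embedding of statistical comparison).** The two sequences have the same limiting scalar spectrum, which puts weight $\mathrm{tr}\,M_j$ at $a_j$. Conversion is possible at work rate zero if and only if there is a channel $\Lambda$ with $\Lambda(M'_j)=M_j$ for all $j$.

**Proof.** By Remark 2.1, we may replace $Y_n$ by $\sum_je^{na_j}|j\rangle\langle j|\otimes I_R$, and likewise $Y'_n$, with a shift independent of $n$. Then

$$G_n(\lambda)=\sum_{j:\ e^{na_j}>\lambda}M_j,$$

and the first claim follows from Lemma A.1.

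If $\Lambda$ exists, then $\delta_n(0)=0$. Conversely, suppose that Theorem 3.1 (2) holds with $w=0$. Take $\lambda=e^{na}$ with $a_{l-1}<a<a_l$, where $a_0:=0$. Any limit point $\Lambda$ of $\Lambda_n$ satisfies

$$\sum_{j\ge l}\Lambda(M'_j)\le\sum_{j\ge l}M_j\qquad(1\le l\le k).$$

The two sides have equal traces, so they are equal. Taking differences gives $\Lambda(M'_j)=M_j$. □

Any complete criterion for asymptotic conversion must therefore decide whether one arbitrary finite family of states can be mapped to another.

As an example, take $k\ge2$, $M_j=|j\rangle\langle j|/k$ on $R=\mathbb C^k$, and $M'_j=1/k$ on $R'=\mathbb C$. The initial state is a mixture of $k$ levels with macroscopically different free energies, and the target is their superposition.

Suppose that the work rate is smaller than every gap $a_{j+1}-a_j$. For large $n$, the constraints in $\Phi_n$ imply $\langle j|N_l|j\rangle=0$ for $l>j$, and $\sum_l\langle j|N_l|j\rangle\le1/k$. Put $\tau:=\Lambda(1)$. Measuring in the basis $|j\rangle$ and using the Cauchy-Schwarz inequality twice, we obtain

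$$\sum_lF(N_l,\tau/k)\le\sum_j\sum_{l\le j}\sqrt{\langle j|N_l|j\rangle\,\tau_{jj}/k}\le\frac1k\sum_j\sqrt{j\,\tau_{jj}}\le\sqrt{\frac{k+1}{2k}}.$$

Hence $\limsup_nF_{*,n}^2\le(k+1)/(2k)$, although the limiting scalar spectra coincide. Letting $k\to\infty$ shows that the constant $1/2$ in Corollary 2.1 (c) is optimal. For $k=2$, this bound and (1.1) give $w_*=a_2-a_1$. Creating the superposition from the mixture thus costs extensive work that the scalar spectrum does not detect.

### 3.3 Translation-invariant states without ergodicity

We adopt the lattice setting of Ref. [1, Sec. 7.3]. Let $\sigma_n$ be the truncated Gibbs state of a local translation-invariant Hamiltonian on a cube of $n$ sites in $\mathbb Z^d$. For a translation-invariant state $\omega$ with reduced states $\omega_n$, write

$$f(\omega):=\lim_{n\to\infty}\frac1nS_1(\omega_n\|\sigma_n)$$

for the KL divergence rate. Locality gives a constant $C$ with $\sigma_n\ge e^{-Cn}I$, so that $0\le f\le C$.

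Let $\rho=\int\omega\,\mu(d\omega)$ be the ergodic decomposition of any translation-invariant state, and put

$$T(a):=\mu\{\omega:\ f(\omega)>a\},\qquad f^\downarrow(u):=\inf\{a:\ T(a)\le u\}.$$

We define $f'$, $\mu'$, $T'$ and $f'^{\downarrow}$ in the same way for the target, whose Hamiltonian may be different.

**Theorem 3.3 (Optimal error and work).** For $w\in\mathbb R$, let

$$\varepsilon_\infty(w):=\sup_a\,[\,T'(a+w)-T(a)\,].$$

**(a)** If $w_n/n\to w$, then $\liminf_n\varepsilon_{*,n}(w_n)\ge\varepsilon_\infty(w)$.

**(b)** There is a sequence with $w_n/n\to w$ and $\varepsilon_{*,n}(w_n)\to\varepsilon_\infty(w)$.

In particular, the optimal work rate is

$$w_*=\sup_{0<u<1}\big[f'^{\downarrow}(u)-f^\downarrow(u)\big]. \tag{3.1}$$

For ergodic states, (3.1) is the difference of KL divergence rates found in Refs. [1,2]. For comparison, consider two nontrivial mixtures of the same two phases, with rates $a_1<a_2$. The bounds (1.1) give only $0\le w_*\le a_2-a_1$. By (3.1), $w_*=a_2-a_1$ if the target has the larger weight on the second phase, and $w_*=0$ otherwise.

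The proof uses three known results.

- *Relative quantum AEP* [2, Theorem 3]. For $a>0$, let $d_n(\omega,a)$ be the minimum of $D(\tau,\omega_n)$ over states $\tau\le e^{na}\sigma_n$. If $\omega$ is ergodic and $a>f(\omega)$, then $d_n(\omega,a)\to0$.
- *Decomposition of the rate* [18]. The mean entropy is affine and upper semicontinuous, and $f(\rho)=\int f(\omega)\,\mu(d\omega)$.
- *Frenkel's formula* [19]. For states $\rho$ and $\sigma$,
$$S_1(\rho\|\sigma)=\int_1^\infty\Big[\frac{\mathrm{tr}(\rho-\lambda\sigma)_+}{\lambda}+\frac{\mathrm{tr}(\sigma-\lambda\rho)_+}{\lambda^2}\Big]d\lambda.$$

**Proof.** We first identify the scalar spectrum. Put $h_n(a):=\mathrm{tr}(\rho_n-e^{na}\sigma_n)_+$. The function $d_n(\cdot,a)$ is convex, continuous and at most 1. For $a>0$, we therefore have

$$\limsup_nh_n(a)\le\limsup_n\int d_n(\omega,a)\,\mu(d\omega)\le\mu\{f\ge a\}. \tag{3.2}$$

On the other hand, $h_n(a)=0$ for $a\ge C$, and the second term in Frenkel's formula contributes at most 1. Thus

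$$\liminf_n\int_0^Ch_n(a)\,da\ge f(\rho)=\int_0^CT(a)\,da. \tag{3.3}$$

By (3.2) and dominated convergence, $\int_0^C(h_n-T)_+\,da\to0$. Together with (3.3), this gives $h_n\to T$ in $L^1[0,C]$.

These functions are nonincreasing, and $h_n(a)\to1$ for $a<0$. Hence $h_n(a)\to T(a)$ at every continuity point of $T$. By Lemma A.1, the outcome $K_n$ of measuring $n^{-1}\ln Y_n$ converges in distribution to $f(\omega)$ with $\omega\sim\mu$. The same statements hold for the target.

(a) Let $\mathcal E$ be $w_n$-admissible. For any $0\le Q\le I$,

$$\mathrm{tr}[Q(\rho'_n-e^{w_n+na}\sigma'_n)]\le\mathrm{tr}(\rho'_n-\mathcal E(\rho_n))_++\mathrm{tr}[\mathcal E^\dagger(Q)(\rho_n-e^{na}\sigma_n)].$$

For $b>a+w$ and large $n$, it follows that $\varepsilon_{*,n}(w_n)\ge h'_n(b)-h_n(a)$. Take $n\to\infty$ with $a$ and $b$ at continuity points of $T$ and $T'$, respectively. Then let $a\downarrow a_0$ and $b\downarrow a_0+w$ for arbitrary $a_0$. Right-continuity proves (a).

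(b) Fix $\gamma>0$. Divide the ergodic components of $\rho'$ into the finitely many classes $(j-1)\gamma<f'\le j\gamma$. This gives $\rho'=\sum_jr_j\rho'^{(j)}$ with $r_j>0$. The convexity argument of (3.2) provides states $\tau_{n,j}$ with

$$\tau_{n,j}\le e^{n(j+1)\gamma}\sigma'_n,\qquad D(\tau_{n,j},\rho'^{(j)}_n)\to0.$$

Let $J$ have distribution $r$, so that $\Pr(J\gamma>t)\le T'(t-\gamma)$. Convergence in distribution gives $\Pr(K_n>a)\ge T(a+\gamma)-o(1)$ uniformly in $a$. By (2.3), there is a coupling $\pi_n(y,j)$ of the outcome of $Y_n$ with $J$ such that

$$\Pr(J\gamma>K_n+w+2\gamma)\le\varepsilon_\infty(w)+o(1).$$

Call $(y,j)$ *good* if $y>0$ and $j\gamma\le n^{-1}\ln y+w+2\gamma$. Define

$$\mathcal E_n(X):=\sum_{(y,j)\ \mathrm{good}}\pi_n(j|y)\,\mathrm{tr}[\Pi_yX]\,\tau_{n,j}.$$

This map is completely positive and trace-nonincreasing. From (2.2),

$$\mathcal E_n(\sigma_n)=\sum_{(y,j)\ \mathrm{good}}\pi_n(y,j)\,y^{-1}\tau_{n,j}\le e^{n(w+3\gamma)}\sigma'_n.$$

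Its error is at most the probability that $(y,j)$ is not good, plus $\sum_jr_jD(\tau_{n,j},\rho'^{(j)}_n)$. Therefore

$$\limsup_n\varepsilon_{*,n}(n(w+3\gamma))\le\varepsilon_\infty(w).$$

Letting $\gamma\to0$ slowly with $n$ and using (a) proves (b).

Finally, $\varepsilon_\infty(w)=0$ if and only if $f'^{\downarrow}(u)\le f^\downarrow(u)+w$ for all $0<u<1$, which is (3.1). □

## Appendix: Hypothesis testing

Let $h(\lambda):=\mathrm{tr}(\rho-\lambda\sigma)_+$. This function determines the quantum Lorenz curve. For sequences, it also gives the spectral divergence rates [20]:

$$\overline S=\inf\{a:\ \mathrm{tr}(\rho_n-e^{na}\sigma_n)_+\to0\},\qquad \underline S=\sup\{a:\ \mathrm{tr}(\rho_n-e^{na}\sigma_n)_+\to1\}.$$

The following lemma shows that the single measurement of $Y$ is nearly optimal at all thresholds.

**Lemma A.1.** For $\lambda>0$ and $L\ge0$,

$$g(e^L\lambda)\le h(\lambda)+e^{-L},\qquad\sqrt{h(e^L\lambda)}\le\sqrt{g(\lambda)}+e^{-L/4}.$$

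**Proof.** Since $\mathrm{tr}[\sigma Y]=1$, the test $\{Y>e^L\lambda\}$ has probability at most $e^{-L}/\lambda$ in $\sigma$. This proves the first inequality.

For the second, let $Q:=\{\rho-e^L\lambda\sigma>0\}$. Then $\mathrm{tr}[\sigma Q]\le e^{-L}/\lambda$ and $h(e^L\lambda)\le\|Q\psi\|^2$. Apply Lemma 2.1 with $B=Q$ and $c=e^{-L/2}/(4\lambda)$. With $\Pi:=\{Y>\lambda\}$,

$$\|Q\psi\|\le\|QU\Pi\psi\|+\|QU(I-\Pi)\psi\|+\|(I-U)\psi\|\le\sqrt{g(\lambda)}+\tfrac12e^{-L/4}+\tfrac12e^{-L/4}.\quad\square$$
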